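\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On Ando's theorem in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B20, 46E22, 46J15, 32A38}
\keywords{$L$-embedded Banach space; Lebesgue decomposition; bounded holomorphic functions; complete Pick space}

\begin{abstract}
Ando proved that the predual of $H^\infty$ of the disc is an $L$-summand in its bidual. We decide whether this holds for the standard analogues of $H^\infty$ in several variables. It holds for the multiplier algebra of every complete Pick space, which improves a theorem of M.~Kennedy and D.~Yang. It fails for $H^\infty$ of the ball, of the polydisc and of every bounded domain with $C^2$ boundary in $\C^d$, $d\ge2$: the canonical predual is not even isomorphic to a subspace of an $L$-embedded space. For the kernels $(1-\langle z,w\rangle)^{-s}$ on the ball, the change occurs exactly at the Drury--Arveson space.
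\end{abstract}
\maketitle

\section{Introduction and statement of the results}

A Banach space $X$ is \emph{$L$-embedded} if some projection $P$ of $X^{**}$ onto $X$ satisfies
\[
\|x^{**}\|=\|Px^{**}\|+\|x^{**}-Px^{**}\|,\qquad x^{**}\in X^{**},
\]
see \cite[Chapter IV]{HWW}. Preduals of von Neumann algebras are the basic examples. T.~Ando \cite{Ando} proved that the predual of $H^\infty(\D)$ is $L$-embedded as well, and Y.~Ueda \cite{Ueda} extended this to finite subdiagonal algebras. We study the problem whether Ando's theorem holds in several complex variables.

All spaces are complex. Let $\M$ be either $H^\infty(\Omega)$, where $\Omega\subset\C^d$ is a bounded domain, or the multiplier algebra of a separable reproducing kernel Hilbert space. By $\M_*$ we denote the closed linear span of the point evaluations $\delta_z$ in $\M^*$. Then $\M$ is the dual of $\M_*$, and a bounded net in $\M$ converges weak* if and only if it converges pointwise. In the terminology of \cite{CH}, the space $\M_*$ is $L$-embedded if and only if $\M$ admits a \emph{Lebesgue decomposition}.

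There are two standard substitutes for $H^\infty(\D)$ on the unit ball $\B_d$ of $\C^d$. As far as we know, the problem has been open for both.

The first is the multiplier algebra of the Drury--Arveson space, whose kernel is $(1-\langle z,w\rangle)^{-1}$. More generally, a space with a nowhere vanishing kernel $k$ is a (normalized) \emph{complete Pick space} if $k(\cdot,z_0)=1$ for some point $z_0$ and $1-1/k$ is positive semidefinite. For the multiplier algebra of such a space, M.~Kennedy and D.~Yang \cite[Corollary 1.2]{KY} split each functional $\varphi$ into a weak* continuous part and a singular part, with $\|\varphi_a\|+\|\varphi_s\|\le\sqrt2\,\|\varphi\|$. A decomposition with constant $1$ was obtained by R.~Clou\^atre and K.~Davidson \cite{CD} for a smaller algebra, the norm closure of the polynomials in the Drury--Arveson multipliers. We obtain constant $1$ for the full algebra.

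\begin{thm}\label{T:pick}
If $\M$ is the multiplier algebra of a complete Pick space, then $\M_*$ is $L$-embedded.
\end{thm}

The second substitute is $H^\infty(\B_d)$ itself. The preduals of $H^\infty(\B_d)$ and $H^\infty(\D^d)$ embed isometrically into the duals of the ball and polydisc algebras. Hence, by a theorem of J.~Bourgain \cite{Bou}, they are weakly sequentially complete, as $L$-embedded spaces are. On the other hand, R.~Clou\^atre and M.~Hartz \cite{CH} showed that for $d\ge2$ these two algebras fail the Gleason--Whitney property in $L^\infty$ of the sphere and of the torus. This excludes a Lebesgue decomposition compatible with that of $L^\infty$. It does not exclude other decompositions, since the inclusion $H^\infty(\D)\subset B(H^2)$ fails the same property. We show that no decomposition exists, and that neither renorming nor enlarging the predual helps.

A domain $\Omega\subset\C^d$ containing $0$ is \emph{quasi-circular} if there are positive integers $m_1,\dots,m_d$ such that $\Omega$ is invariant under the maps
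\[
z\mapsto w\cdot z=(w^{m_1}z_1,\dots,w^{m_d}z_d),\qquad w\in\T.
\]
Examples are the open unit ball of any norm on $\C^d$ and the symmetrized bidisc.

\begin{thm}\label{T:domains}
Let $d\ge2$, and let $\Omega\subset\C^d$ be a bounded domain which is quasi-circular or has $C^2$ boundary. Then $H^\infty(\Omega)_*$ is not isomorphic to a subspace of an $L$-embedded Banach space.
\end{thm}

The two substitutes belong to one scale. For $s>0$ let $\mathcal H_s$ be the space on $\B_d$ with kernel $(1-\langle z,w\rangle)^{-s}$, and let $\M_s$ be its multiplier algebra. Thus $\mathcal H_1$ is the Drury--Arveson space, and $\M_s=H^\infty(\B_d)$ for $s\ge d$.

\begin{thm}\label{T:scale}
Let $d\ge2$.
\begin{itemize}
\item[(i)] If $0<s\le1$, then $(\M_s)_*$ is $L$-embedded.
\item[(ii)] If $s>1$, then $(\M_s)_*$ is not isomorphic to a subspace of an $L$-embedded Banach space.
\end{itemize}
\end{thm}

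\begin{remark}
(a) By Ando's theorem, the assumption $d\ge2$ is needed in Theorems~\ref{T:domains} and~\ref{T:scale}(ii).\\
(b) The decomposition in \cite{KY} also applies to the noncommutative analytic Toeplitz algebras, and there the constant $\sqrt2$ is optimal. Our proof of Theorem~\ref{T:pick} uses commutativity in an essential way.\\
(c) A weak* continuous linear surjection is the adjoint of an isomorphic embedding. So no algebra in Theorem~\ref{T:domains} or~\ref{T:scale}(ii) is a weak* continuous linear image of a von Neumann algebra or of the multiplier algebra of a complete Pick space.
\end{remark}

\section{Proof of Theorem~\ref{T:pick}}

Let $\mathcal H$ be a complete Pick space normalized at $z_0$. Then $f(z_0)=\langle f,1\rangle$ for $f\in\mathcal H$, and $\|f\|_{\mathcal H}\le\|f\|_\M$ for $f\in\M$. We use the following theorem of Aleman, Hartz, McCarthy and Richter \cite[Theorem 1.1]{AHMR}, which for the Drury--Arveson space goes back to \cite{ABK}:

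\emph{If $\|g\|_{\mathcal H}\le1$, then there are $\phi,\psi$ in the unit ball of $\M$ such that $\psi(z_0)=0$ and $(1-\psi)g=\phi$.}

The next lemma takes the place of the Amar--Lederer peak set theorem, on which the arguments of \cite{Ando,Ueda} are based.

\begin{lemma}\label{L:peak}
Let $(g_n)$ be a sequence in $\M$ with $\|g_n\|_{\mathcal H}\le4^{-n}$. Then there is a sequence $(U_m)$ in the unit ball of $\M$ which converges pointwise to $1$ and satisfies $\|U_mg_n\|_\M\le2^{-n}$ whenever $n\ge m$.
\end{lemma}

\begin{proof}
Write $(1-\psi_n)g_n=4^{-n}\phi_n$ with $\phi_n,\psi_n$ as above. Put $r_n=1-2^{-n}$ and
\[
u_n=\frac12\Bigl(1+\frac{r_n-\psi_n}{1-r_n\psi_n}\Bigr)=\frac{1+r_n}2\cdot\frac{1-\psi_n}{1-r_n\psi_n}.
\]
The first formula and von Neumann's inequality give $\|u_n\|_\M\le1$. The second gives
\[
u_n(z_0)=1-2^{-n-1},\qquad \|u_ng_n\|_\M\le\frac{4^{-n}}{1-r_n}=2^{-n}.
\]
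Let $U_m$ be a weak* cluster point in $\M$ of the products $u_mu_{m+1}\cdots u_k$, $k\ge m$. Then $\|U_m\|_\M\le1$, $\|U_mg_n\|_\M\le2^{-n}$ for $n\ge m$, and $U_m(z_0)\ge1-2^{-m}$. Finally, $\|U_m-1\|^2_{\mathcal H}\le2-2U_m(z_0)\to0$.
\end{proof}

As in \cite{CD,CH}, we look for a central projection in the bidual. Recall that $\M^{**}$, with the Arens product, is isometrically a unital algebra of Hilbert space operators, and that its product is separately weak* continuous \cite[Section 2.5]{BLM}. By Goldstine's theorem, $\M^{**}$ is therefore commutative and each map $V\mapsto V(\delta_z)$ is multiplicative. So the set
\[
\mathcal S=\{U\in\M^{**}:\|U\|\le1\text{ and }U(\delta_z)=1\text{ for all }z\}
\]
is a nonempty, convex, weak* compact commutative semigroup. The Markov--Kakutani theorem yields $P\in\mathcal S$ such that
\begin{equation}\label{E:zero}
UP=P,\qquad U\in\mathcal S.
\end{equation}
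In particular, $P$ is a contractive idempotent, that is, an orthogonal projection. Since it commutes with $\M^{**}$, we have
\begin{equation}\label{E:max}
\|PV+(1-P)W\|\le\max\{\|V\|,\|W\|\},\qquad V,W\in\M^{**}.
\end{equation}

Define $L:\M^*\to\M^*$ by $(L\varphi)(f)=(Pf)(\varphi)$. Its adjoint is multiplication by $P$. Thus $L$ is a projection, and \eqref{E:max} gives $\|L\varphi\|+\|\varphi-L\varphi\|=\|\varphi\|$. As $L\delta_z=\delta_z$ for all $z$, the range of $L$ contains $\M_*$.

It remains to prove the opposite inclusion. Suppose that $\omega=L\varphi\notin\M_*$. By the Hahn--Banach and Goldstine theorems, there is a bounded net in $\M$ which tends to $0$ pointwise and along which $\omega$ tends to $1$. This net is weakly null in $\mathcal H$. Taking convex combinations, we get a bounded sequence $(g_n)$ in $\M$ with $\|g_n\|_{\mathcal H}\le4^{-n}$ and $\omega(g_n)\to1$.

Let $(U_m)$ be given by Lemma~\ref{L:peak}. Let $V$ and $U$ be weak* cluster points in $\M^{**}$ of $(g_n)$ and $(U_m)$, respectively. Then $U_mV=0$ for each $m$, hence $UV=0$. Since $U\in\mathcal S$, \eqref{E:zero} yields $PV=PUV=0$. Therefore
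\[
1=V(\omega)=V(L\varphi)=(PV)(\varphi)=0,
\]
a contradiction. The theorem is proved.

\section{Proof of Theorem~\ref{T:domains}}

Both negative results follow from one criterion. We write $L^1=L^1[0,1]$, and $|E|$ for the measure of $E$. Intervals are assumed to have positive length.

\begin{prop}\label{P:criterion}
Let $X$ be a separable Banach space, let $T_\lambda:L^1\to X$, $\lambda\in\Lambda$, be contractions with $\Lambda$ uncountable, and let $0<a\le1$. Suppose that, for each interval $J\subset[0,1]$, each sequence of distinct indices has a subsequence $(\lambda_n)$ for which there are $F_n\in X^*$ such that
\begin{itemize}
\item[(a)] $\bigl\|\sum_{n=1}^k\ep_nF_n\bigr\|\le2$ for all $k$ and all $\ep_n\in\{\pm1,\pm i\}$,
\item[(b)] $\int_J|T_{\lambda_n}^*F_n|\ge a|J|$ for all $n$,
\item[(c)] $\sum_{m\ne n}\|T_{\lambda_n}^*F_m\|_\infty\le a/8$ for all $n$.
\end{itemize}
Then $X$ is not isomorphic to a subspace of an $L$-embedded space.
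\end{prop}

\begin{proof}
Let $J$, $(\lambda_n)$ and $(F_n)$ be as in the assumption. By (b), after multiplying $F_n$ by a power of $i$, we find a measurable set $E_n\subset J$ with $\int_{E_n}\Re T_{\lambda_n}^*F_n\ge a|J|/4$. Put $x_n=T_{\lambda_n}\chi_{E_n}$. Given real $\alpha_1,\dots,\alpha_k$, we test $\sum\alpha_nx_n$ with $\sum\pm F_n$, where the signs are those of the $\alpha_n$. Conditions (a) and (c) give
\[
\Bigl\|\sum_{n=1}^k\alpha_nx_n\Bigr\|\ge\frac a{16}|J|\sum_{n=1}^k|\alpha_n|.
\]

Suppose now that $X$ is isomorphic to a subspace of an $L$-embedded space $Y$, with projection $P$. We regard $X$ as that subspace and use the norm of $Y$ from now on. The operators $T_\lambda$ remain uniformly bounded, and
\begin{equation}\label{E:l1}
\Bigl\|\sum_{n=1}^k\alpha_nx_n\Bigr\|\ge c|J|\sum_{n=1}^k|\alpha_n|
\end{equation}
with a constant $c>0$ that depends neither on $J$ nor on $(\lambda_n)$.

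Let $\mathcal D$ be the set of dyadic intervals. Consider the map $\Phi(\lambda)=(T_\lambda\chi_J)_{J\in\mathcal D}$ into the separable metrizable space $X^{\mathcal D}$. Let $\Lambda_0$ consist of those $\lambda$ for which each neighborhood of $\Phi(\lambda)$ has uncountable preimage. Then $\Lambda\setminus\Lambda_0$ is countable. Put
\[
R=\sup_{\lambda\in\Lambda_0}\|T_\lambda\|=\sup\Bigl\{\frac{\|T_\lambda\chi_J\|}{|J|}:\lambda\in\Lambda_0,\ J\in\mathcal D\Bigr\}.
\]
Fix $\lambda\in\Lambda_0$ and $J\in\mathcal D$ such that $y=T_\lambda\chi_J$ satisfies $\|y\|>(R-c)|J|$. There are distinct $\lambda_n\in\Lambda_0$ with $T_{\lambda_n}\chi_J\to y$. Pass to a subsequence, choose $E_n$ and $x_n$ as above, and put $x_n'=T_{\lambda_n}\chi_{J\setminus E_n}$. Then $x_n+x_n'\to y$ and $\|x_n\|+\|x_n'\|\le R|J|$. Hence any weak* cluster point $x^{**}$ of $(x_n)$ in $Y^{**}$ satisfies
\begin{equation}\label{E:gain}
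\begin{aligned}
R|J|&\ge\|x^{**}\|+\|y-x^{**}\|\\
&=\|Px^{**}\|+\|y-Px^{**}\|+2\|x^{**}-Px^{**}\|\\
&\ge\|y\|+2\dist(x^{**},Y).
\end{aligned}
\end{equation}

By \cite[Lemma 5(ii)]{KPS}, the estimate \eqref{E:l1} implies $\dist(x^{**},Y)\ge c|J|$. For completeness we give an argument. If $v\in Y$ and $\|x^{**}-v\|<r$, then by the separation theorem the open ball with center $v$ and radius $r$ meets the convex hull of each tail of $(x_n)$. So it contains two disjointly supported convex combinations of the $x_n$. By \eqref{E:l1} their distance is at least $2c|J|$, whence $r>c|J|$.

Now \eqref{E:gain} gives $R|J|>(R+c)|J|$, which is absurd.
\end{proof}

Our operators will come from curves lying in the closure of $\Omega$. Uncountably many one-dimensional slices were already used by Henkin and by Mityagin and Pe\l czy\'nski \cite{MP} in the isomorphic classification of spaces of analytic functions. Put $K=\overline\Omega$.

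\begin{lemma}\label{L:curves}
Let $\gamma_\lambda:[0,1]\to K$, $\lambda\in\Lambda$, be an uncountable family of continuous curves with ranges $\Gamma_\lambda$, and let $0<a\le1$. Assume the following.
\begin{itemize}
\item[(i)] Some continuous map $\pi$ from $K$ to a metric space is constant on each $\Gamma_\lambda$, with different values for different $\lambda$.
\item[(ii)] There are contractions $T_\lambda:L^1\to H^\infty(\Omega)_*$ such that $T_\lambda^*F=F\circ\gamma_\lambda$ for each entire function $F$.
\item[(iii)] For each $\lambda$, each interval $J$, each neighborhood $U$ of $\Gamma_\lambda$ in $K$ and each $\delta>0$, there is an entire function $F$ with $|F|\le1$ on $K$, $|F|\le\delta$ on $K\setminus U$ and $\int_J|F\circ\gamma_\lambda|\ge a|J|$.
\end{itemize}
Then $H^\infty(\Omega)_*$ is not isomorphic to a subspace of an $L$-embedded space.
\end{lemma}

\begin{proof}
The space $H^\infty(\Omega)_*$ is separable, as $z\mapsto\delta_z$ is norm continuous. Each sequence of distinct points of a metric space has a subsequence whose terms have pairwise disjoint neighborhoods. So, by (i), each sequence of distinct indices has a subsequence $(\lambda_n)$ such that the sets $\Gamma_{\lambda_n}$ have pairwise disjoint neighborhoods $U_n$. Choose $F_n$ by (iii) for $U_n$ and $\delta=2^{-n}a/8$. Then $\sum_n|F_n|\le1+a/8$ on $K$, and (a)--(c) of Proposition~\ref{P:criterion} hold.
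\end{proof}

We now verify the assumptions of Lemma~\ref{L:curves} for the two classes of domains.

\subsection*{Quasi-circular domains}
Call a polynomial $p$ \emph{homogeneous of degree $n$} if $p(w\cdot z)=w^np(z)$ for $w\in\T$. For $\zeta\in K$ put $\gamma_\zeta(t)=e^{2\pi it}\cdot\zeta$. The range of this curve is the orbit $\T\cdot\zeta$. The orbit space $K/\T$ is a compact metric space under the distance between orbits. We let $\pi:K\to K/\T$ be the quotient map and use at most one $\zeta$ from each orbit. Then (i) holds.

For $f\in H^\infty(\Omega)$ and $n\in\mathbb Z$ set
\begin{equation}\label{E:component}
f_n(z)=\int_0^1f(e^{2\pi it}\cdot z)e^{-2\pi int}\,dt,\qquad z\in\Omega.
\end{equation}
Near $0$ this is the homogeneous part of degree $n$ of the Taylor series of $f$ (zero if $n<0$). By the identity theorem, $f_n$ equals this polynomial on all of $\Omega$. For $\zeta\in K$ and a trigonometric polynomial $\rho(t)=\sum c_ne^{-2\pi int}$ define
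\[
(T_\zeta\rho)(f)=\sum c_nf_n(\zeta).
\]
This functional is a linear combination of derivatives at $0$, so it belongs to $H^\infty(\Omega)_*$. For $\zeta\in\Omega$ its value at $f$ is $\int_0^1(f\circ\gamma_\zeta)\rho$. By continuity in $\zeta$, we have $\|T_\zeta\rho\|\le\|\rho\|_1$ for all $\zeta\in K$, and the integral formula persists for entire $f$. Hence $T_\zeta$ extends to $L^1$ and satisfies (ii).

It remains to find uncountably many orbits which satisfy (iii). Let $S$ be the Shilov boundary of the closure of the polynomials in $C(K)$. It is invariant under $\T$. We claim that
\begin{itemize}
\item[$(*)$] if $U\subset K$ is open, invariant and meets $S$, then there is a homogeneous polynomial $p$ with $\sup_{K\setminus U}|p|<\|p\|_K=1$.
\end{itemize}
Indeed, some polynomial $f$ satisfies $\theta=\sup_{K\setminus U}|f|<\|f\|_K=1$. Let $D$ be the highest degree of its homogeneous parts. Then $f^k$ has at most $kD+1$ nonzero homogeneous parts, so one of them has norm at least $1/(kD+1)$. By \eqref{E:component}, all of them are bounded by $\theta^k$ on $K\setminus U$. Taking $k$ large proves $(*)$.

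Next, $\pi(S)$ has no isolated points. Otherwise $U\cap S=\T\cdot\zeta$ for some $\zeta\in S$ and some invariant open $U\subset K$. Take $p$ from $(*)$ and put $\theta=\sup_{K\setminus U}|p|$. As $d\ge2$, some nontrivial linear combination $q$ of $z_1^{m_2}$ and $z_2^{m_1}$ vanishes at $\zeta$. Being homogeneous, it vanishes on $\T\cdot\zeta$. Thus
\[
\|qp^N\|_K=\|qp^N\|_S\le\|q\|_K\,\theta^N\qquad\text{for all }N.
\]
So $q$ vanishes on the nonempty open set $\{z\in\Omega:|p(z)|>\theta\}$, a contradiction.

For $k\in\mathbb N$, let $O_k$ be the set of those $\pi(\zeta)$, $\zeta\in S$, for which there is a homogeneous polynomial $p$ with $\|p\|_K\le1$, $|p(\zeta)|>1/2$ and
\[
\{z\in K:|p(z)|\ge1/k\}\subset\{z:\dist(z,\T\cdot\zeta)<1/k\}.
\]
The set on the left is compact, so $O_k$ is open in $\pi(S)$. It is also dense. To see this, let $\zeta_0\in S$ and $0<\ep<1/(2k)$, and apply $(*)$ to $U=\{z\in K:\dist(z,\T\cdot\zeta_0)<\ep\}$. Replacing $p$ by a power, we get $|p|<1/k$ on $K\setminus U$. Any $\zeta\in S$ with $|p(\zeta)|=1$ then lies in $U$, and $\pi(\zeta)\in O_k$.

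By Baire's theorem, $\bigcap_kO_k$ is uncountable. Since $|p|$ is constant on orbits when $p$ is homogeneous, the orbits in this intersection satisfy (iii) with $a=1/2$.

\subsection*{Domains with $C^2$ boundary}
Choose a point of $K$ at maximal distance $r$ from some fixed point. After a translation and a unitary map, we may assume that $0\in\partial\Omega$ and $\Re z_1\le-|z|^2/(2r)$ on $K$. Write $z=(x,v)$, where $x=\Re z_1$ and $v=(\Im z_1,z_2,\dots,z_d)$.

In a neighborhood $Q=\{|x|<\eta_1,\ |v|<\eta_2\}$ of $0$, the domain is given by $x<g(v)$. Here $g$ is of class $C^2$, $g(0)=0$ and $g(v)\le-|v|^2/(2r)$. Decreasing $\eta_2$, we may assume that for $|v|<\eta_2$ we have $|g|<\eta_1/2$, the first and second derivatives of $g$ are bounded, and its Hessian is at most $-1/(2r)$ times the identity. Put $q(v)=(g(v),v)$ and
\[
\ell_v(x',v')=g(v)+\nabla g(v)\cdot(v'-v)-x'.
\]
There are $\kappa,C>0$ and $0<\eta<\eta_2/2$ such that, for $|v|,|v'|\le2\eta$ and $z\in K$,
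\begin{equation}\label{E:quadratic}
\ell_v(z)\ge\kappa|z-q(v)|^2\qquad\text{and}\qquad\ell_v(q(v'))\le C|v-v'|^2.
\end{equation}
The second inequality is Taylor's formula. For the first, let $z=(x'',v'')\in K\cap Q$. Then
\[
\ell_v(z)\ge\frac{|v''-v|^2}{4r}+\bigl(g(v'')-x''\bigr).
\]
The right side dominates a fixed multiple of $|z-q(v)|^2$, because $g$ is Lipschitz and $0\le g(v'')-x''\le2\eta_1$. On $K\setminus Q$, the function $\ell_0=-\Re z_1$ has a positive minimum, and $\ell_v\to\ell_0$ uniformly as $v\to0$. So the inequality holds there too if $\eta$ and $\kappa$ are small.

For $\lambda\in[0,\eta]$ put $v_\lambda(t)=(\eta t,\lambda,0,\dots,0)$ and $\gamma_\lambda(t)=q(v_\lambda(t))$. Then (i) holds with $\pi(z)=z_2$.

To prove (ii), let $e_1=(1,0,\dots,0)$ and, for $0<\sigma<\eta_1/2$, consider the contractions
\[
T_{\lambda,\sigma}\rho=\int_0^1\delta_{\gamma_\lambda(t)-\sigma e_1}\,\rho(t)\,dt
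\]
from $L^1$ to $H^\infty(\Omega)_*$. The first coordinate $\psi$ of $\gamma_\lambda$ is of class $C^2$ with $|\psi'|\ge\eta$, and the other coordinates are constant. For $f\in H^\infty(\Omega)$, the function $h(\sigma,t)=f(\gamma_\lambda(t)-\sigma e_1)$ thus satisfies $\partial_th=-\psi'\partial_\sigma h$. If $\rho\in C_c^\infty(0,1)$, integration by parts gives
\[
\Bigl|\frac d{d\sigma}(T_{\lambda,\sigma}\rho)(f)\Bigr|=\Bigl|\int_0^1(\rho/\psi')'(t)\,h(\sigma,t)\,dt\Bigr|\le\|(\rho/\psi')'\|_1\,\|f\|_\infty.
\]
So $T_{\lambda,\sigma}\rho$ converges in norm as $\sigma\to0$, first for such $\rho$ and then for all $\rho\in L^1$. The limit operator satisfies (ii).

For (iii) we use sums of exponential peak functions, familiar from the construction of inner functions \cite{Al,Low}. Fix $\lambda$ and $J$. Given $N$, let $u_j$, $0\le j\le N$, be complex affine functions with $\Re u_j=\ell_{v_\lambda(j/N)}$. Consider
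\[
G=\sum_{j=0}^N\ep_je^{-N^2u_j},\qquad\ep_j=\pm1.
\]
By \eqref{E:quadratic}, for $z\in K$,
\[
|e^{-N^2u_j(z)}|\le e^{-\kappa N^2|z-\gamma_\lambda(j/N)|^2}\le e^{-\kappa(N\Im z_1-\eta j)^2}.
\]
Hence $|G|\le M$ on $K$, where $M=\sup_{y\in\R}\sum_{j\in\mathbb Z}e^{-\kappa(y-\eta j)^2}<\infty$. The first inequality also shows that $G\to0$ as $N\to\infty$ outside any neighborhood of $\Gamma_\lambda$ in $K$, uniformly in the point and in the signs.

If $|t-j/N|\le1/N$, then the $j$-th term of $G(\gamma_\lambda(t))$ has modulus at least $e^{-C\eta^2}$, again by \eqref{E:quadratic}. So, for each $t$, the average of $|G(\gamma_\lambda(t))|$ over all signs is at least $e^{-C\eta^2}$. Consequently some choice of signs gives $\int_J|G\circ\gamma_\lambda|\ge e^{-C\eta^2}|J|$. Thus (iii) holds with $F=G/M$ for large $N$, and with $a=e^{-C\eta^2}/M$. This completes the proof of Theorem~\ref{T:domains}.

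\section{Proof of Theorem~\ref{T:scale}}

For $0<s\le1$ the function $1-(1-t)^s$ has nonnegative Taylor coefficients. So $\mathcal H_s$ is a complete Pick space, and (i) follows from Theorem~\ref{T:pick}.

Let $s>1$. In this section $\|\cdot\|$ denotes the multiplier norm or the operator norm. Disjointness of supports is now replaced by the following estimate.

\begin{lemma}\label{L:sum}
Let $G$ be a polynomial, $\xi\in\partial\B_d$, $p_N(z)=\langle z,\xi\rangle^N$ and $\beta=\max_{w\in\T}|G(w\xi)|$. If $|\ep|=1$, then
\[
\limsup_{N\to\infty}\|G+\ep p_N\|^2\le\max\{\|G\|^2,1\}+3\beta.
\]
\end{lemma}

\begin{proof}
We first recall some standard facts on the operators $M_j$ of multiplication by $z_j$. The monomials are orthogonal in $\mathcal H_s$, and $\|z^\alpha\|_{\mathcal H_s}^2=\alpha!/(s)_{|\alpha|}$, where $(s)_n=s(s+1)\cdots(s+n-1)$. Hence, on homogeneous polynomials of degree $n$,
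\[
M_j^*=\frac{\partial_j}{s+n-1},\qquad\sum_jM_jM_j^*=\frac n{s+n-1},\qquad M_j^*M_l-M_lM_j^*=\frac{\delta_{jl}-M_lM_j^*}{s+n}.
\]
Thus $\sum_jM_jM_j^*\le I$. Moreover, the images of the $M_j$ in the Calkin algebra are commuting normal elements with joint spectrum in $\partial\B_d$.

Let $A$ and $B$ be the operators of multiplication by $p_1$ and $G$. Then $\|A\|\le1$. We have $A^{*N}\to0$ strongly, since $A^*$ lowers degrees. Also $A^N\to0$ strongly, since for each polynomial $f$
\[
\|A^Nf\|_{\mathcal H_s}^2\le\|f\|^2\,\|p_N\|^2_{\mathcal H_s}=\|f\|^2\,\frac{N!}{(s)_N}\to0.
\]
This is where the strict inequality $s>1$ is needed.

Let $\beta'>\beta$ and fix $k$ such that $|Gp_k|<\beta'$ on $\partial\B_d$. Then each of $B^*A^k$ and $BA^{*k}$ is the sum of an operator of norm at most $\beta'$ and a compact operator. For compact $T$, both $\|TA^N\|$ and $\|TA^{*N}\|$ tend to $0$. It follows that
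\[
\limsup_N\|B^*A^N\|\le\beta,\qquad\limsup_N\|BA^{*N}\|\le\beta.
\]
Finally,
\begin{align*}
\|B+\ep A^N\|^2&\le\|B^*B+A^{*N}A^N\|+2\|B^*A^N\|\\
&=\left\|\begin{pmatrix}BB^*&BA^{*N}\\A^NB^*&A^NA^{*N}\end{pmatrix}\right\|+2\|B^*A^N\|\\
&\le\max\{\|B\|^2,1\}+\|BA^{*N}\|+2\|B^*A^N\|.\qedhere
\end{align*}
\end{proof}

We apply Proposition~\ref{P:criterion} with $X=(\M_s)_*$, $a=1/2$ and
\[
\Lambda=\{(\cos\theta,\sin\theta,0,\dots,0):0\le\theta\le\pi/2\}.
\]
Since $\M_s\subset H^\infty(\B_d)$ contractively, restriction maps $H^\infty(\B_d)_*$ contractively onto a dense subspace of $X$. In particular, $X$ is separable. Composing restriction with the operators $T_\zeta$ of the previous section (for $m_1=\dots=m_d=1$), we get contractions $T_\zeta:L^1\to X$ with $(T_\zeta^*F)(t)=F(e^{2\pi it}\zeta)$ for polynomials $F$. Note that $|\langle\zeta,\zeta'\rangle|<1$ for distinct $\zeta,\zeta'\in\Lambda$.

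Take a sequence of distinct points of $\Lambda$. We may assume that it converges to a point $\zeta$ different from all its terms. Put $\delta_n=2^{-n}/16$. We choose inductively a subsequence $(\zeta_n)$ and polynomials
\[
F_n(z)=\langle z,\zeta_n\rangle^{N_n}-\langle\zeta,\zeta_n\rangle^{N_n}\langle z,\zeta\rangle^{N_n},
\]
all of which vanish on $\T\zeta$. Suppose that $\zeta_m$ and $F_m$ have been chosen for $m<n$. First take $\zeta_n$ so close to $\zeta$ that $\sum_{m<n}|F_m|\le\delta_n$ on $\T\zeta_n$. The second term of $F_n$ tends to $0$ in norm as $N_n\to\infty$. So, using Lemma~\ref{L:sum}, we can take $N_n$ so large that
\begin{itemize}
\item $|F_n|\ge1/2$ on $\T\zeta_n$,
\item $|F_n|\le\delta_n$ on $\T\zeta_m$ for all $m<n$,
\item for all $\ep_1,\dots,\ep_n\in\{\pm1,\pm i\}$,
\[
\Bigl\|\sum_{m\le n}\ep_mF_m\Bigr\|^2\le\max\Bigl\{\Bigl\|\sum_{m<n}\ep_mF_m\Bigr\|^2,1\Bigr\}+4\delta_n.
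\]
\end{itemize}
By induction, the last property gives $\|\sum_{m\le n}\ep_mF_m\|^2\le5/4$, so (a) holds. The first property gives (b) for every $J$. On $\T\zeta_n$ we have $\sum_{m\ne n}|F_m|\le\sum_{m\ge n}\delta_m\le1/16$, which is (c). This proves (ii).

\section{Final remarks}

The test functions in the proof of Theorem~\ref{T:domains} are entire. So the argument still works after the functionals $T_\lambda\rho$ are restricted to the algebra $A(\Omega)$ of holomorphic functions continuous on $\overline\Omega$. Hence, for the same domains, $A(\Omega)^*$ is not isomorphic to a subspace of an $L$-embedded space. This covers the duals of the ball and polydisc algebras for $d\ge2$, in contrast with the dual of the disc algebra, which is $L$-embedded \cite[Section IV.1]{HWW}.

If $\Omega_0$ is a holomorphic retract of $\Omega$, then $H^\infty(\Omega_0)_*$ embeds isometrically into $H^\infty(\Omega)_*$. Theorem~\ref{T:domains} therefore extends to the product of any of its domains with an arbitrary bounded domain. Also, smoothness of the boundary was used only near one farthest point.

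Our method needs curves along which bounded holomorphic functions can be localized, and we do not know how to find them in an arbitrary domain.

\begin{question}
Is there a bounded domain $\Omega\subset\C^d$, $d\ge2$, such that $H^\infty(\Omega)_*$ is $L$-embedded?
\end{question}

\end{document}
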